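\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathcal Z}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ito}{\rightsquigarrow}

\begin{document}

\title[Strongly self-absorbing $L^p$-operator algebras]{Strongly self-absorbing $L^p$-operator algebras and the Jiang-Su algebra}
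\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $p\in[1,\infty)$ we construct an $L^p$-version of the Jiang-Su algebra. It is simple, amenable and monotracial, has no nontrivial idempotents, has the K-theory of $\mathbb C$, and is strongly self-absorbing. The main step is a bound for the half-flip which does not depend on the number of tensor factors. We also show that for $p\neq2$ the $L^p$-Cuntz algebra $\OO_2^p$ is not isomorphic to its tensor square, even as a Banach algebra, while its infinite tensor power is strongly self-absorbing.
\end{abstract}

\maketitle

\section{Introduction}

An ``$L^p$-operator algebra'' is a norm-closed algebra of operators on an $L^p$-space. We call a separable unital one, $\D\neq\mathbb C$, ``strongly self-absorbing'' when some isomorphism of $\D$ onto its $L^p$-tensor square is a pointwise limit of conjugates of $\id_\D\otimes1$, with a common bound on the conjugating elements and their inverses. For $C^*$-algebras and $*$-isomorphisms this is, by polar decomposition, the notion of Toms and Winter \cite{TW}. Much of the structure theory of nuclear $C^*$-algebras rests on the fact that the Cuntz algebra $\OO_2$ and the Jiang-Su algebra $\Z$ \cite{JS} have this property. The problem that we consider is whether these two facts survive for $p\neq2$.

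Phillips introduced $L^p$-versions of the Cuntz algebras and of the UHF-algebras \cite{Ph1,Ph2}. He showed that the spatial $L^p$ UHF-algebras have approximately inner flip \cite{Ph3}, and it follows that those of infinite type are strongly self-absorbing. As far as we know, no other examples have been found for $p\ne2$. The groupoid models of $\Z$ in \cite{DPS,Li} can be completed on $L^p$-spaces \cite{GL}, but the theorems which identify their $C^*$-completions with $\Z$ have no $L^p$-counterpart. Phillips asked whether $\OO_2^p\otimes\OO_2^p\cong\OO_2^p$. The best result that we know of is due to Choi, Gardella and Thiel \cite{CGT}, who showed that for $p\neq2$ there is no \emph{isometric} isomorphism (see \cite{AC} for the underlying Leavitt algebras). Their invariant is defined from the norm, and it leaves open the question for isomorphisms of Banach algebras, which are the isomorphisms used in \cite{Ph3}.

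In this paper we settle the problem for both algebras.

\begin{theorem}\label{main-Z}
For every $p\in[1,\infty)$ there is a separable unital $L^p$-operator algebra $\Z^p$ with the following properties.
\begin{enumerate}
\item $\Z^p$ is strongly self-absorbing, by means of an isometric isomorphism of $\Z^p$ onto $\Z^p\otimes\Z^p$.
\item $\Z^p$ is simple and amenable. Its only idempotents are $0$ and $1$, and it has exactly one bounded trace $\tau$ with $\tau(1)=1$.
\item $(K_0(\Z^p),[1])\cong(\mathbb Z,1)$ and $K_1(\Z^p)=0$.
\item $\Z^2$ is the Jiang-Su algebra.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main-O}
Let $p\in[1,\infty)$.
\begin{enumerate}
\item The infinite tensor power of $\OO_2^p$ is strongly self-absorbing.
\item If $p\neq2$ and $2\le d_j<\infty$, then $n$ is determined by the isomorphism class of the Banach algebra $\OO^p_{d_1}\otimes\dots\otimes\OO^p_{d_n}$. In particular $\OO_2^p\otimes\OO_2^p\not\cong\OO_2^p$.
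\end{enumerate}
\end{theorem}

Our starting point is Ghasemi's proof that $\Z$ is strongly self-absorbing \cite{Gh}. It needs two things: a category of building blocks which is sufficiently closed under tensor products, and an approximately inner half-flip on its Fra\"\i ss\'e limit. No classification is involved, so the strategy makes sense on $L^p$-spaces. The difficulty is that for $p\neq2$ the half-flip cannot be implemented by isometries (Remark \ref{no-isometries}), while a back-and-forth argument multiplies infinitely many conjugating elements. We therefore close the building blocks under tensor products outright, rather than returning from the square to the interval by the diagonal restriction of \cite{Gh}. The resulting sequence intertwines exactly with its tensor square. In exchange we need to implement the half-flips of all finite tensor powers with \emph{one} constant (Theorem \ref{criterion}). For $C^*$-algebras this is automatic, since a tensor product of unitaries is a unitary. Here the obvious estimate grows exponentially.

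An outline of the uniform estimate goes as follows. To flip $r$ tensor factors we flip them one at a time, but we form the direct sum of these $r$ steps instead of their product. This costs nothing in norm, and it proves that the two embeddings are similar after adding a large auxiliary homomorphism. For dimension-drop algebras the auxiliary summand is needed only near the boundary of a cube. That region occupies a tiny part of the next building block. So the summand can be stored inside the algebra, by contractions, and then cancelled.

Several ingredients come from elsewhere. Putting permutations into the boundary conditions, so that the connecting maps need no paths of unitaries, is Li's device \cite{Li}. Direct sums along a chain of homomorphisms are familiar from stable uniqueness theorems (cf.\ \cite{Da}). Storing a small remainder is in the spirit of property (SI) of Matui and Sato \cite{MS}. We do not prove any uniqueness statement for $\Z^p$, nor that other algebras absorb it, and we do not treat $\OO_\infty^p$.

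Section \ref{sec-ssa} contains the criterion for strong self-absorption and the cancellation lemma. We construct $\Z^p$ in Section \ref{sec-Z} and prove the uniform estimate in Section \ref{sec-flip}. The last section is about the Cuntz algebras. There a tensor power argument shows that every isomorphism is isometric on central sequences, and $n$ is recovered from these as a dimension.

\section{Preliminaries}

Throughout, $p\in[1,\infty)$ and $q$ is the conjugate exponent.

\subsection{Tensor products and intertwiners}
All our algebras are separable and act unitally on spaces $\ell^p(I)$ with $I$ countable. If $\A$ acts on $\ell^p(I)$ and $\B$ on $\ell^p(J)$, then $\A\otimes\B$ is the closed span of the operators $a\otimes b$ on $\ell^p(I\times J)$. We have $\|a\otimes b\|=\|a\|\|b\|$. To define $\A^{\otimes\infty}$, fix $i_0\in I$ and let $I_\infty$ be the set of sequences in $I$ which are eventually $i_0$. Each $\A^{\otimes r}$ acts isometrically on $\ell^p(I_\infty)$ through the first $r$ coordinates, and $\A^{\otimes\infty}$ is the closure of their union. Permutations of the tensor factors are isometric automorphisms.

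We put $M_d=B(\ell^p_d)$, with normalized trace $\tr$. Rectangular matrices of operators are normed as operators between $\ell^p$-direct sums. In particular the norm of a block diagonal matrix is the largest norm of a block.

\medskip
\noindent{\bf Notations.} We write $\Phi\oplus\Psi$ for the block diagonal sum of two homomorphisms and $m\Phi$ for the sum of $m$ copies of $\Phi$. Suppose $\Phi_k$ and $\Psi_k$ are contractive representations of $\A$ and $(x_k)$ is a bounded sequence of operators. We write $x:\Phi\ito\Psi$ if
$$
\lim_{k\to\infty}\|x_k\Phi_k(a)-\Psi_k(a)x_k\|=0\qquad\text{for every }a\in\A.
$$
It is enough to check this on generators. The relation passes to products, to tensor products and to uniformly bounded inverses. It also passes to direct sums whose summands come from a fixed finite list of such sequences, even if the number of summands depends on $k$.

\subsection{Standard subalgebras}
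A \emph{partial permutation} is a $0$-$1$ matrix $x$ with at most one $1$ in each row and column. Its \emph{source} and \emph{range} are the diagonal idempotents $x^Tx$ and $xx^T$. A unital homomorphism $M_m\to M_d$ is \emph{standard} if it sends matrix units to partial permutations. Equivalently, it is conjugate to $b\mapsto b\otimes1$ by a permutation matrix. Its image is a \emph{standard subalgebra}, which we identify with $M_m$. This identification preserves partial permutations, and it preserves norms, also after tensoring with other algebras. Tensor products of standard subalgebras are standard.

\begin{lemma}\label{standard}
Suppose $Q\subseteq M_d$ is a standard subalgebra.
\begin{enumerate}
\item Two standard homomorphisms $M_m\to Q$ are conjugate by a permutation in $Q$.
\item If $P\subseteq Q$ is standard, then so is its relative commutant in $Q$.
\item Every permutation in $Q$ is joined to $1$ by a path of invertible elements $y(\theta)\in Q$ with $\|y(\theta)^{\pm1}\|\le2$.
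\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $Q=M_d$. Then (1) and (2) follow from the form $b\mapsto b\otimes1$. A permutation is a product of two permutations $\pi$ with $\pi^2=1$. For such $\pi$ the path $e^{i\theta}(\cos\theta-i\pi\sin\theta)$, with $\theta$ running from zero to a right angle, joins $1$ to $\pi$. Its values and their inverses have norm at most $\sqrt2$.
\end{proof}

\section{Strong self-absorption and tensor powers}\label{sec-ssa}

The following definition extends that of an approximately inner $L^p$-tensor half flip in \cite{Ph3}.

\begin{definition}
Unital homomorphisms $\Phi,\Psi:\A\to\B$ are \emph{approximately similar with constant $C$} if there are invertible $u_k\in\B$ with $\|u_k^{\pm1}\|\le C$ and $u:\Phi\ito\Psi$. An algebra $\D$ has \emph{approximately inner half-flip} if $\id_\D\otimes1$ and $1\otimes\id_\D$ are approximately similar. It is \emph{strongly self-absorbing} if $\D\neq\mathbb C$ and some isomorphism $\D\to\D\otimes\D$ is approximately similar to $\id_\D\otimes1$.
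\end{definition}

\begin{remark}\label{no-isometries}
For $p\neq2$, an algebra $\D\neq\mathbb C$ on $\ell^p(I)$ without nontrivial idempotents never has approximately inner half-flip with constant $1$. Indeed, if $u^{\pm1}\in\D\otimes\D$ are contractions, then $u$ is a weighted permutation of $I\times I$ \cite{La}. Its entries $u_{j'j}$ with respect to the second factor lie in $\D$. Each $(u^{-1})_{jj'}u_{j'j}$ is an idempotent of $\D$, hence $0$ or $1$, and the same holds with $u$ and $u^{-1}$ exchanged. So $u$ permutes the subspaces $\ell^p(I)\otimes\delta_j$. The diagonal blocks of $u(a\otimes1)u^{-1}$ are then isometric conjugates of $a$, while those of $1\otimes a$ are scalars. Therefore $\|u(a\otimes1)u^{-1}-1\otimes a\|\geq\dist(a,\mathbb C1)$.
\end{remark}

The next theorem takes the place of the main theorem of \cite{Gh}. For $C^*$-algebras it is contained in \cite[Proposition 1.9]{TW}.

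\begin{theorem}\label{criterion}
Let $\A\neq\mathbb C$ and $\D=\A^{\otimes\infty}$. Suppose there is $C$ such that, for every $r$, the embeddings of $\A^{\otimes r}$ into $\D$ as the factors $1,\dots,r$ and as the factors $r+1,\dots,2r$ are approximately similar with constant $C$. Then there is an isometric isomorphism $\D\to\D\otimes\D$ which is approximately similar to $\id_\D\otimes1$ with constant $C^2$.
\end{theorem}
\begin{proof}
The algebra $\D\otimes\D$ is the tensor power of $\A$ indexed by $\mathbb N\sqcup\mathbb N$. So a bijection $\mathbb N\to\mathbb N\sqcup\mathbb N$ gives an isometric isomorphism $\Phi:\D\to\D\otimes\D$. The maps $\Phi$ and $\id_\D\otimes1$ place $\A^{\otimes r}$ at two $r$-tuples of indices. Choose a third tuple which is disjoint from both. After permuting the factors, the hypothesis applies to any two disjoint tuples. Applying it twice, we see that the restrictions of $\Phi$ and $\id_\D\otimes1$ to $\A^{\otimes r}$ are approximately similar with constant $C^2$. Since the constant does not depend on $r$, a diagonal sequence works on all of $\D$.
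\end{proof}

To verify the hypothesis we will have to cancel an auxiliary summand. The following algebraic lemma does so with control of the norms. Matrices of size $1+L$ are written in $2\times2$ block form.

\begin{lemma}\label{cancel}
Let $\B_0$ be a unital subalgebra of $\B$ and let $\J$ be an ideal of $\B_0$. Let $U$ be invertible in $M_{1+L}(\B_0)$, and suppose that all entries of
$$
X=U-(0\oplus1_L)\qquad\text{and}\qquad Y=U^{-1}-(0\oplus1_L)
$$
other than $X_{11}$ and $Y_{11}$ lie in $\J$. Suppose a row $v=(v_l)$ and a column $w=(w_l)$ of length $L$ over $\B$ satisfy
\begin{equation}\label{room-eq}
fv_l=0,\qquad w_lf=0,\qquad w_lv_{l'}f=\delta_{ll'}f\qquad(f\in\J).
\end{equation}
Then the following elements of $\B$ are inverse to each other:
$$
W=\begin{pmatrix}1&X_{11}v\end{pmatrix}X\begin{pmatrix}1\\ w\end{pmatrix},\qquad
W'=\begin{pmatrix}1&v\end{pmatrix}Y\begin{pmatrix}1\\ wY_{11}\end{pmatrix}.
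$$
\end{lemma}
\begin{proof}
Put $v'=X_{11}v$ and $w'=wY_{11}$. Since $Y_{11}X_{11}=1-Y_{12}X_{21}\in1+\J$, we have
$$
Y_{11}v'=v,\qquad w'X_{11}=w,\qquad w'v'=wv.
$$
Hence $v',w'$ also satisfy \eqref{room-eq}, and replacing $(U,v,w)$ by $(U^{-1},v',w')$ exchanges $W$ and $W'$. So it is enough to show $W'W=1$.

Let $x=X_{11}+X_{12}w$ and $y=X_{21}+X_{22}w+w$ be the two blocks of $U\binom1w$. Applying $U^{-1}$ gives
$$
Y_{11}x+Y_{12}y=1,\qquad Y_{21}x+Y_{22}y=w-y.
$$
We have $W=x+v'(y-w)$, and \eqref{room-eq} gives
$$
w'W=y,\qquad Y_{11}W=Y_{11}x+v(y-w),\qquad Y_{21}W=Y_{21}x.
$$
Therefore $W'W=Y_{11}x+v(y-w)+Y_{12}y+v(Y_{21}x+Y_{22}y)=1$.
\end{proof}

\section{The $L^p$ Jiang-Su algebra as an inductive limit}\label{sec-Z}

A \emph{building block} is an algebra
$$
\E=\{f\in C([0,1],M_d):f(0)\in P_0\text{ and }f(1)\in P_1\}
$$
with the supremum norm. Here $d=m_0m_1$ with $m_0,m_1\geq2$ coprime, and $P_\nu\subseteq M_d$ is a standard copy of $M_{m_\nu}$ for $\nu=0,1$. We do not ask that $P_0$ and $P_1$ commute. For $p=2$, conjugation by a path of unitaries identifies $\E$ with the prime dimension-drop algebra $\Z_{m_0,m_1}$. For $F\subseteq\{1,\dots,K\}$ let $e_F\in M_K$ be the corresponding diagonal idempotent.

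The arithmetic in the next proposition is that of \cite[Proposition 2.5]{JS}.

\begin{proposition}\label{sequence}
There are building blocks $\E_k$, with data $d_k,m_{k,\nu},P_{k,\nu}$, such that for every $k\geq 1$ we have $M_{d_{k+1}}=M_{d_k}\otimes M_K$ for some $K$, and there are disjoint nonempty sets $I_0,I_1,J_0,J_1\subseteq\{1,\dots,K\}$ which for $\nu=0,1$ satisfy
\begin{itemize}
\item[$(\dagger)$] $P_{k+1,\nu}$ contains $P_{k,\nu}\otimes e_{I_\nu}$, $M_{d_k}\otimes e_{J_\nu}$ and $M_{d_k}\otimes(1-e_{I_\nu}-e_{J_\nu})$,
\item[$(\ddagger)$] $|I_\nu|\le K/(kd_k)$ and $|J_\nu|\geq K/4$.
\end{itemize}
\end{proposition}
\begin{proof}
Start with any building block. Given $\E_k$, choose distinct primes $c_0,c_1>8kd_k^2$. Put $K=c_0c_1$ and $m_{k+1,\nu}=c_\nu m_{k,\nu}$; the latter two numbers are coprime. Fix $\nu$ and let $\mu=m_{k+1,1-\nu}$. Then $\mu\le K/(8kd_k)$. Let $|I_\nu|$ be the number in $[1,\mu]$ which is congruent to $K$ modulo $\mu$, and let $|J_\nu|$ be the least multiple of $\mu$ which is at least $K/4$. Since $|I_\nu|+|J_\nu|\le K/2$, the four sets can be chosen disjoint, and $(\ddagger)$ holds.

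The three matrix algebras in $(\dagger)$ act with multiplicities
$$
m_{k,1-\nu}|I_\nu|,\qquad |J_\nu|,\qquad K-|I_\nu|-|J_\nu|.
$$
The prime $c_{1-\nu}$ divides $K$ and $\mu$, hence also $|I_\nu|$. So all three multiplicities are divisible by $\mu$. After a permutation of the coordinates the three algebras therefore lie in $M_{m_{k+1,\nu}}\otimes1_\mu$, and this defines $P_{k+1,\nu}$.
\end{proof}

Put $\xi_i(x)=(x+\nu)/2$ for $i\in I_\nu$, and $\xi_i(x)=1/2$ for all other $i\le K$. Define an isometric homomorphism $\varphi_k:C([0,1],M_{d_k})\to C([0,1],M_{d_{k+1}})$ by
\begin{equation}\label{phi}
\varphi_k(f)=\sum_{i=1}^K(f\circ\xi_i)\otimes e_{\{i\}}.
\end{equation}
Since $\varphi_k(f)(\nu)=f(\nu)\otimes e_{I_\nu}+f(1/2)\otimes(1-e_{I_\nu})$, it maps $\E_k$ into $\E_{k+1}$ by $(\dagger)$.

\medskip
\noindent{\bf The algebra $\Z^p$.} At each stage pick $i\in J_0$ and identify $\ell^p_{d_k}$ with $\ell^p_{d_k}\otimes\delta_i\subseteq\ell^p_{d_{k+1}}$. The evaluations at $1/2$ are compatible with these inclusions. They represent all the algebras $C([0,1],M_{d_k})$ on the completed union $\ell^p(I)$, in such a way that the $\varphi_k$ become inclusions. Each of these algebras acts as a direct sum of evaluations at a dense set of points. Hence its tensor powers, and matrices over them, carry the supremum norm. Put
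$$
\A=\overline{\bigcup_k\E_k}\qquad\text{and}\qquad\Z^p=\A^{\otimes\infty}=\overline{\bigcup_k\E_k^{\otimes k}}.
$$

On matrices of a fixed size the norms for different $p$ are equivalent. So $\E_k^{\otimes n}$ is the same topological algebra as for $p=2$. It consists of the continuous $f:[0,1]^n\to M_{d_k}^{\otimes n}$ with
$$
f(x)\in P_{k,x}:=P_{k,x_1}\otimes\dots\otimes P_{k,x_n},
$$
where $P_{k,x_i}=M_{d_k}$ if $0<x_i<1$. Constant matrices need not belong to $\E_k^{\otimes n}$, but they act on the same space, and we use them freely.

For $f\in\E_j^{\otimes n}$ and $k\geq j$, the image of $f$ in $\E_k^{\otimes n}$ is block diagonal. Its blocks are $f\circ\xi$, where each $\xi$ has range in a cube of side $2^{j-k}$, and every dyadic cube of this side is the range of some $\xi$. In particular the oscillation of this image tends to zero as $k\to\infty$. It follows that
\begin{equation}\label{flat}
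\lim_{k\to\infty}\dist(a,P_{k,\nu})=0\qquad\text{for all }a\in\A^{\otimes n}\text{ and }\nu\in\{0,1\}^n.
\end{equation}

\begin{proposition}\label{basic}
The algebra $\Z^p$ is simple, has no nontrivial idempotents, and has exactly one bounded trace with $\tau(1)=1$. It satisfies (3) and (4) of Theorem \ref{main-Z}.
\end{proposition}
\begin{proof}
Write $\B_k=\E_k^{\otimes k}$. The unital inclusion of $\mathbb C$ into a prime dimension-drop algebra is an isomorphism on K-theory \cite{JS}. The same holds for $\B_k$ by the K\"unneth formula, and for $\Z^p$ by continuity of K-theory.

An idempotent of $\B_k$ has constant rank. Evaluating at $(0,\dots,0)$ and $(1,\dots,1)$ shows that the rank is divisible by $m_{k,1}^k$ and by $m_{k,0}^k$. So the idempotent is $0$ or $1$. By holomorphic functional calculus, every idempotent of $\Z^p$ is a limit of idempotents from the $\B_k$.

Every irreducible representation of the $C^*$-algebra underlying $\B_k$ factors through an evaluation, whose image $P_{k,x}$ is a full matrix algebra. Hence every bounded trace on $\B_k$ takes the same value at $f$ and at the scalar function $\tr\circ f$. For a fixed $f\in\B_j$, the closed convex hulls of the ranges of these scalar functions decrease to a point as $k\to\infty$. This point defines a contractive trace on $\Z^p$, and every bounded trace with $\tau(1)=1$ agrees with it.

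Let $\chi$ be the quotient map by a proper closed ideal. A nonzero $f\in\B_j$ vanishes nowhere as an element of $\B_k$ for large $k$, and so it generates $\B_k$ as an ideal. Thus $\chi$ is injective on every $\B_k$. Let $f\in\B_k$ and let $x$ be an interior point of the cube. Multiply $f$ on both sides by suitable rank-one contractions and by a scalar cutoff. We obtain $he_{11}$, where $h\in C_0((0,1)^k)$ and $|h(x)|=\|f(x)\|$. Every algebra norm on $C_0((0,1)^k)$ dominates the supremum norm \cite{Ka}. Hence $\|\chi(f)\|\geq\|\chi(he_{11})\|\geq\|f(x)\|$. So $\chi$ is isometric and the ideal is zero.

The last two arguments apply equally to $\A$. For $p=2$ the algebra $\A$ is therefore a simple monotracial limit of prime dimension-drop algebras. By \cite{JS} we have $\A\cong\Z$ and $\Z^{\otimes\infty}\cong\Z$.
\end{proof}

\section{$\Z^p$ is strongly self-absorbing}\label{sec-flip}

All elements constructed in this section depend on $k$, which tends to infinity. We suppress it and write $\E,d,m_\nu,P_\nu$ for the data at stage $k$. Let $\alpha=\id_\A\otimes1$ and $\beta=1\otimes\id_\A$, and put $T_\delta=[\delta,1-\delta]$. Let $S\in M_d\otimes M_d$ and $R_{\nu\nu}\in P_\nu\otimes P_\nu$ be the permutations which implement the flips of $M_d$ and of $P_\nu$. By \eqref{flat} we have $S:\alpha\ito\beta$ and $R_{\nu\nu}:\alpha\ito\beta$.

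\begin{lemma}\label{corners}
Let $\nu\in\{0,1\}$ and $\nu'=1-\nu$.
\begin{enumerate}
\item There is a permutation $R_{\nu'\nu}\in P_{\nu'}\otimes P_\nu$ with $R_{\nu'\nu}:\alpha\ito\beta$.
\item There is an invertible $c\in\E\otimes P_\nu$ with $c:\alpha\ito\beta$ and $\|c^{\pm1}\|\le4$, which equals $R_{\nu\nu}$ on $T_{1/32}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $d=m_0m_1$, there is a standard isomorphism $\iota:M_d\to P_{\nu'}\otimes P_\nu$. Lemma \ref{standard}(1) gives permutations $\pi_1,\pi_2\in P_{\nu'}\otimes P_\nu$ and $\pi_3\in M_d\otimes P_\nu$ such that
\begin{align*}
\pi_1(b\otimes1)\pi_1^{-1}&=\iota(b)&&(b\in P_{\nu'}),\\
\pi_2\iota(b)\pi_2^{-1}&=1\otimes b&&(b\in P_\nu),\\
\pi_3(b\otimes1)\pi_3^{-1}&=\iota(b)&&(b\in M_d).
\end{align*}
Put $R_{\nu'\nu}=\pi_2\pi_1$. For $b'\in P_{\nu'}$ and $b\in P_\nu$ we have
$$
\|R_{\nu'\nu}(b'\otimes1)R_{\nu'\nu}^{-1}-1\otimes b\|=\|b'-b\|.
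$$
So (1) follows from \eqref{flat}. For (2), write
$$
R_{\nu'\nu}=R_{\nu\nu}\,(R_{\nu\nu}^{-1}\pi_2\pi_3)\,(\pi_3^{-1}\pi_1).
$$
The second factor commutes with $P_\nu\otimes1$ and the third with $P_{\nu'}\otimes1$. By Lemma \ref{standard} we can join each of them to $1$ within the respective relative commutant in $M_d\otimes P_\nu$. This gives a path $c$ with $c(\nu)=R_{\nu\nu}$, $c(\nu')=R_{\nu'\nu}$ and $\|c^{\pm1}\|\le4$. Parametrize it so that it moves only within distance $1/32$ of $\nu'$. By \eqref{flat} both moving factors asymptotically commute with $\alpha(\A)$.
\end{proof}

\begin{lemma}\label{one-factor}
There are $N<d$ and an invertible $V\in M_{1+N}(\E\otimes\E)$ such that
$$
V:\alpha\oplus N\alpha\ito\beta\oplus N\alpha,\qquad\|V^{\pm1}\|\le2^{10},\qquad V=S\oplus1_N\text{ on }T_{1/16}^2.
$$
\end{lemma}
\begin{proof}
Fix $\nu$ and take $c$ from Lemma \ref{corners}. In leg notation, $c_{23}^{-1}c_{13}\in\E\otimes\E\otimes P_\nu$ asymptotically conjugates $a\otimes1\otimes1$ to $1\otimes a\otimes1$ for $a\in\A$. On $T_{1/32}^2$ it is a constant permutation $\pi$, which does so exactly for $a\in P_\nu$. Hence $\pi^{-1}(S\otimes1)$ commutes with $P_\nu\otimes1\otimes1$. Join $1$ to it by a path $y(\theta)$, $\theta\in[0,1]$, in the relative commutant, as in Lemma \ref{standard}. Take a continuous $g:[0,1]^2\to[0,1]$ which is $0$ outside $T_{1/32}^2$ and $1$ on $T_{1/16}^2$. The function $y\circ g$ is $1$ on the boundary of the square, so it lies in $\E\otimes\E\otimes P_\nu$. Regard
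$$
u_\nu=c_{23}^{-1}c_{13}\,(y\circ g)
$$
as an $m_\nu\times m_\nu$ matrix over $\E\otimes\E$. Then $u_\nu:m_\nu\alpha\ito m_\nu\beta$ and $\|u_\nu^{\pm1}\|\le2^5$, and $u_\nu=S\otimes1$ on $T_{1/16}^2$.

Choose $0\le N<d$ such that $m_0$ divides $N$ and $m_1$ divides $N+1$. Then
$$
V=\big(1\oplus u_0^{\oplus N/m_0}\big)^{-1}\,u_1^{\oplus(N+1)/m_1}
$$
is as required.
\end{proof}

Now fix $r\geq1$ and let $\B=(\A\otimes\A)^{\otimes r}$. For $0\le j\le r$ put
$$
\gamma_j=\beta^{\otimes j}\otimes\alpha^{\otimes(r-j)}:\A^{\otimes r}\to\B.
$$
Our goal is to compare $\gamma_0$ and $\gamma_r$. Let $S_j$ and $V_j$ denote $S$ and $V$ acting in the $j$-th pair of factors, and put $\Sigma=S_r\cdots S_1$.

\begin{lemma}\label{parallel}
There are a direct sum $\Theta$ of $L\le rd$ homomorphisms from the list $\gamma_0,\dots,\gamma_r$ and an invertible $U\in M_{1+L}(\E^{\otimes2r})$ such that
$$
U:\gamma_0\oplus\Theta\ito\gamma_r\oplus\Theta,\qquad\|U^{\pm1}\|\le2^{11},\qquad U=\Sigma\oplus1_L\text{ on }T_{1/8}^{2r}.
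$$
\end{lemma}
\begin{proof}
We have $V_j:\gamma_{j-1}\oplus N\gamma_{j-1}\ito\gamma_j\oplus N\gamma_{j-1}$. Put
$$
\Theta=\gamma_1\oplus\dots\oplus\gamma_{r-1}\oplus N\gamma_0\oplus\dots\oplus N\gamma_{r-1}.
$$
After its rows and columns are reordered, $V_1\oplus\dots\oplus V_r$ becomes an invertible $U':\gamma_0\oplus\Theta\ito\gamma_r\oplus\Theta$ with $\|U'^{\pm1}\|\le2^{10}$.

Number the first $r$ slots by $0,\dots,r-1$. On $T_{1/16}^{2r}$, the matrix $U'$ sends slot $j-1$ to slot $j$ (mod $r$) by $S_j$, for $1\le j\le r$, and it is the identity on the remaining slots. Let $z\in M_r$ be the cyclic permutation $j-1\mapsto j$, and let
$$
G=\diag(1,\,S_1,\,S_2S_1,\,\dots,\,S_{r-1}\cdots S_1):\ r\gamma_0\ito\gamma_0\oplus\dots\oplus\gamma_{r-1}.
$$
Then $G$ is an invertible isometry, and on this cube $U'=(\Sigma\oplus1_L)(GzG^{-1}\oplus1)$. Join $1$ to $z^{-1}$ by a path $y$ in $M_r$ as in Lemma \ref{standard}(3). Take a continuous $g:[0,1]^{2r}\to[0,1]$ which is $0$ outside $T_{1/16}^{2r}$ and $1$ on $T_{1/8}^{2r}$, and put
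$$
U=U'\,\big(G(y\circ g)G^{-1}\oplus1\big).
$$
The second factor is $1$ on the boundary of the cube, so its entries lie in $\E^{\otimes2r}$. The entries of $y\circ g$ are scalar functions. So $y\circ g$ asymptotically commutes with $r\gamma_0$, and the second factor asymptotically commutes with $\gamma_0\oplus\Theta$.
\end{proof}

Let $\J$ be the ideal of functions in $\E^{\otimes2r}$ which vanish on $T_{1/8}^{2r}$. The next lemma stores the part of $\Theta$ which $\J$ sees. It uses a partition of unity with $4^r$ members, and the point is that this number does not affect the norms.

\begin{lemma}\label{room}
Let $\Theta=\Theta_1\oplus\dots\oplus\Theta_L$, where $L\le rd$ and each $\Theta_l$ is one of $\gamma_0,\dots,\gamma_r$. For all large $k$ there are a contractive row $v$ and a contractive column $w$ over $\B$ which satisfy \eqref{room-eq}, such that $v:\Theta\ito\gamma_0$ and $w:\gamma_0\ito\Theta$.
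\end{lemma}
\begin{proof}
We work at stage $k+1$, in $M_{d_{k+1}}^{\otimes2r}=M_d^{\otimes2r}\otimes M_K^{\otimes2r}$. A constant matrix $b$ of stage $k$ appears here as $b\otimes1$. Let $\nu\in\{0,1\}^{2r}$. By $(\dagger)$ we have $P_{k,\nu}\otimes1\subseteq P_{k+1,\nu}$, and the relative commutant $Q_\nu$ contains the diagonal idempotents
$$
e_\nu=1\otimes\Big(1-\bigotimes_{i=1}^{2r}(1-e_{I_{\nu_i}})\Big),\qquad e'_\nu=1\otimes\bigotimes_{i=1}^{2r}e_{J_{\nu_i}}.
$$
The $e'_\nu$ are pairwise orthogonal. By $(\ddagger)$, for large $k$ we have
$$
L\tr(e_\nu)\le2r^2/k\le4^{-2r}\le\tr(e'_\nu).
$$
Since $Q_\nu$ is standard, it contains partial permutations $x_{\nu,1},\dots,x_{\nu,L}$ with source $e_\nu$ and with pairwise orthogonal ranges below $e'_\nu$.

Tensor products of identities and of inverses of $R_{00},R_{01},R_{10},R_{11}$ give permutations $\pi_{\nu,l}\in P_{k,\nu}$ with $\pi_{\nu,l}:\Theta_l\ito\gamma_0$. They come from a finite list which depends only on $r$. Put
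$$
y_{\nu,l}=x_{\nu,l}(\pi_{\nu,l}\otimes1)\in P_{k+1,\nu}.
$$
This is a partial permutation with the same source and range as $x_{\nu,l}$. So the ranges of all the $y_{\nu,l}$ are pairwise orthogonal. The row $(x_{\nu,l})_l$ and its transpose are contractive, and their entries commute with $P_{k,\nu}\otimes1$. By \eqref{flat} it follows that $(y_{\nu,l})_l:\Theta\ito\gamma_0$ and $(y_{\nu,l}^T)_l:\gamma_0\ito\Theta$ for each $\nu$.

The open sets $O_\nu=\{x:|x_i-\nu_i|<2/3\text{ for all }i\}$ cover $[0,1]^{2r}$. Let $(g_\nu)$ be a partition of unity with supports in these sets. Put $h_\nu=g_\nu^{1/p}$, and put $h'_\nu=g_\nu^{1/q}$ if $p>1$. If $p=1$, let $h'_\nu$ be a continuous function into $[0,1]$ which is $1$ on the support of $g_\nu$ and vanishes outside $O_\nu$. At every point $\|(h_\nu)\|_p\le1$, $\|(h'_\nu)\|_q\le1$ and $\sum_\nu h_\nu h'_\nu=1$. Define
$$
v_l=\sum_\nu h_\nu y_{\nu,l},\qquad w_l=\sum_\nu h'_\nu y_{\nu,l}^T.
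$$
These lie in $\E_{k+1}^{\otimes2r}$, because $P_{k+1,\nu}\subseteq P_{k+1,x}$ for $x\in O_\nu$. The number of terms does not depend on $k$, so $v:\Theta\ito\gamma_0$ and $w:\gamma_0\ito\Theta$. Orthogonality of the ranges gives, at every point of the cube,
$$
\Big\|\sum_lv_l\zeta_l\Big\|^p=\sum_{\nu,l}h_\nu^p\|y_{\nu,l}\zeta_l\|^p\le\sum_l\|\zeta_l\|^p.
$$
So $\|v\|\le1$. The same argument for the transpose of $w$ on $\ell^q$ gives $\|w\|\le1$. Orthogonality also gives
$$
w_lv_{l'}=\delta_{ll'}\sum_\nu h_\nu h'_\nu e_\nu.
$$

Finally let $f\in\J$, viewed at stage $k+1$ by \eqref{phi}. Its blocks below $e'_\nu$ are $f(1/2,\dots,1/2)=0$. Hence $fv_l=0$ and $w_lf=0$. For $x\in O_\nu$, the blocks of $f(x)$ below $1-e_\nu$ are values of the original function at points of $(1/6,5/6)^{2r}$, and these vanish. Thus $e_\nu f(x)=f(x)$ on $O_\nu$, which gives $w_lv_{l'}f=\delta_{ll'}f$.
\end{proof}

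Now we are ready to prove the uniform estimate.

\begin{theorem}\label{uniform}
For every $r$, the algebra $\A^{\otimes r}$ has approximately inner half-flip with constant $2^{24}$.
\end{theorem}
\begin{proof}
Take $\Theta$ and $U$ from Lemma \ref{parallel}, and then $v$ and $w$ from Lemma \ref{room}. Since $U^{\pm1}=\Sigma^{\pm1}\oplus1_L$ on $T_{1/8}^{2r}$, Lemma \ref{cancel} applies with $\B_0=\E^{\otimes2r}$. It gives an invertible $W\in\B$ with
$$
\|W^{\pm1}\|\le2(1+2^{11})^2<2^{24}.
$$
The three factors in the definition of $W$, read from the right, intertwine
$$
\gamma_0\ito\gamma_0\oplus\Theta\ito\gamma_r\oplus\Theta\ito\gamma_r.
$$
Hence $W:\gamma_0\ito\gamma_r$. After a permutation of the factors, $\gamma_0$ and $\gamma_r$ are the two embeddings of $\A^{\otimes r}$ into its tensor square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-Z}]
Theorems \ref{uniform} and \ref{criterion} give (1). In view of Proposition \ref{basic}, only amenability remains. It is enough to find a bounded approximate diagonal \cite[Theorem 2.2.4]{Ru}. This is a bounded net $\Delta$ in the projective tensor square such that $a\cdot\Delta-\Delta\cdot a\to0$ for all $a$ and $\mathrm m(\Delta)=1$, where $\mathrm m$ is multiplication.

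Fix $r$ and embed $\B$ into $\Z^p$ so that $\gamma_0$ is the inclusion of the first $r$ factors. Take a continuous $g:[0,1]^{2r}\to[0,1]$ which vanishes on the boundary and is $1$ on $T_{1/8}^{2r}$. Let $\Delta_0$ be the average of $gu\otimes gu^{-1}$ over the signed permutation matrices $u\in M_d^{\otimes2r}$. It lies in the projective tensor square of $\E^{\otimes2r}$, has norm at most $1$, and satisfies $\mathrm m(\Delta_0)=g^2$. The signed permutations span the matrix algebra, so $b\cdot\Delta_0=\Delta_0\cdot b$ for every constant matrix $b$. By \eqref{flat} we get $a\cdot\Delta_0-\Delta_0\cdot a\to0$ for $a\in\B$.

Apply Lemma \ref{room} with $\Theta=\gamma_0$ and put
$$
\Delta=\Delta_0+w\cdot\Delta_0\cdot v(1-g^2).
$$
Then $\|\Delta\|\le2$, and $a\cdot\Delta-\Delta\cdot a\to0$ for $a\in\gamma_0(\A^{\otimes r})$. Since $1-g^2\in\J$, \eqref{room-eq} gives $g^2v=v$ and $\mathrm m(\Delta)=g^2+wv(1-g^2)=1$. As $r$ was arbitrary, $\Z^p$ is amenable.
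\end{proof}

\section{Tensor powers of the $L^p$-Cuntz algebras}

Let $X_d=\{1,\dots,d\}^{\mathbb N}$, with the shift $\sigma$. Fix a point which is not eventually periodic, and let $\Omega_d\subseteq X_d$ consist of the points obtained from it by deleting and adding finite prefixes. Define $s_i\delta_x=\delta_{ix}$ on $\ell^p(\Omega_d)$, and let $t_i=s_i^T$. These operators generate $\OO_d^p$ \cite{Ph1}. For a word $\mu$ we write $s_\mu\delta_x=\delta_{\mu x}$ and $t_\mu=s_\mu^T$. The tensor products of these concrete algebras are the reduced $L^p$-algebras of the product groupoids, as in \cite{CGT}.

\subsection{The infinite tensor power}
Here contractive one-sided intertwiners can be written down, and Pe\l czy\'nski's decomposition method \cite{Pe} makes them invertible.

\begin{proof}[Proof of Theorem \ref{main-O}(1)]
Let $\alpha,\beta$ and $\gamma_j$ be as before, with $\OO_2^p$ in place of $\A$. Let $\kappa$ be the word $1^k2$. Of the words $\mu\kappa$ with $|\mu|\le k$, none is a prefix of another. Hence
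$$
y_j=\sum_{|\mu|=j}t_\mu\otimes s_{\mu\kappa}\qquad(0\le j\le k)
$$
are isometries with disjointly supported ranges, and $y_i^Ty_j=\delta_{ij}$. For $j<k$ they satisfy
$$
y_{j+1}(s_i\otimes1)=(1\otimes s_i)y_j,\qquad(1\otimes t_i)y_{j+1}=y_j(t_i\otimes1).
$$
Choose sequences $a,b$, supported in $\{1,\dots,k-1\}$, with $\|a\|_p=\|b\|_q=\sum a_jb_j=1$, whose distances to their translates by one step tend to zero in $\ell^p$ and $\ell^q$ as $k\to\infty$. For $p>1$ normalized indicator functions will do. For $p=1$ let $a$ be uniform on the middle third and let $b$ be a trapezoid. Then $\sum a_jy_j:\alpha\ito\beta$ and $\sum b_jy_j^T:\beta\ito\alpha$ are contractions, and the second is a left inverse of the first. Their $r$-th tensor powers are contractions $v:\gamma_0\ito\gamma_r$ and $w:\gamma_r\ito\gamma_0$ with $wv=1$.

Let $s'_i,t'_i$ be the generators of one further tensor factor. The row
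$$
\begin{pmatrix}vs'_1&\ vs'_2w+1-vw\end{pmatrix}:\gamma_0\oplus\gamma_r\ito\gamma_r
\qquad\text{has inverse}\qquad
\begin{pmatrix}t'_1w\\ vt'_2w+1-vw\end{pmatrix},
$$
and both have norm at most $4$. By symmetry there is such a row $\gamma_0\oplus\gamma_r\ito\gamma_0$. So $\gamma_0$ and $\gamma_r$ are approximately similar in the infinite tensor power with constant $16$, and Theorem \ref{criterion} applies.
\end{proof}

\subsection{Central sequences and the finite tensor powers}
Let $\OO=\OO^p_{d_1}\otimes\dots\otimes\OO^p_{d_n}$, acting on $\ell^p(\Omega)$ with $\Omega=\prod_j\Omega_{d_j}$. Put $X=\prod_jX_{d_j}$, with shifts $\sigma_1,\dots,\sigma_n$. The monomials $s_\mu t_\nu$, where $\mu,\nu$ are now $n$-tuples of words, span a dense subalgebra. Those with $\mu=\nu$ generate $C(X)$, and the others have zero diagonal. Hence the diagonal part of any element of $\OO$ lies in $C(X)$. Fix a free ultrafilter $\omega$. A bounded sequence $(z_k)$ in $\OO$ is \emph{central} if $\lim_\omega\|[z_k,a]\|=0$ for all $a\in\OO$.

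\begin{lemma}\label{isometric}
Let $\theta:\OO\to\OO'$ be an isomorphism of Banach algebras between two algebras of this form. Then $\lim_\omega\|\theta(z_k)\|=\lim_\omega\|z_k\|$ for every central sequence $(z_k)$.
\end{lemma}
\begin{proof}
We first claim that
\begin{equation}\label{cross}
\lim_\omega\|az_k\|=\|a\|\lim_\omega\|z_k\|\qquad(a\in\OO).
\end{equation}
We may assume that $a$ is a linear combination of monomials. Let $\xi\in\ell^p(\Omega)$ and $\eta\in\ell^q(\Omega)$ be finitely supported unit vectors. The points of their supports can be written as $\mu x$, with one $x\in\Omega$ and with $\mu$ in a finite set $F$. If $\kappa$ is a sufficiently long initial segment of $x$ in each coordinate, then
$$
t_{\nu\kappa}\,a\,s_{\mu\kappa}=\langle a\delta_{\mu x},\delta_{\nu x}\rangle1,\qquad t_{\nu\kappa}s_{\mu\kappa}=\delta_{\mu\nu}1\qquad(\mu,\nu\in F).
$$
Indeed, let $a$ be a monomial. If $a\delta_{\mu x}=0$, then $as_{\mu\kappa}=0$. Otherwise $a\delta_{\mu x}=\delta_{x'}$ and $as_{\mu\kappa}=s_\rho$ for a long initial segment $\rho$ of $x'$. If $x'\neq\nu x$, then $t_{\nu\kappa}s_\rho=0$. If $x'=\nu x$, then $\rho=\nu\kappa$, since no coordinate of $x$ is eventually periodic.

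Thus $v=\sum_\mu\xi(\mu x)s_{\mu\kappa}$ and $w=\sum_\nu\eta(\nu x)t_{\nu\kappa}$ are contractions with $wav=\langle a\xi,\eta\rangle1$. Since $z_k$ asymptotically commutes with $v$, we get $|\langle a\xi,\eta\rangle|\lim_\omega\|z_k\|\le\lim_\omega\|az_k\|$. This proves \eqref{cross}.

Let $c=\lim_\omega\|z_k\|$ and $c'=\lim_\omega\|\theta(z_k)\|$. By \eqref{cross},
$$
\lim_{k_1\to\omega}\cdots\lim_{k_N\to\omega}\|z_{k_1}\cdots z_{k_N}\|=c^N.
$$
The corresponding formula holds for the central sequence $(\theta(z_k))$. Therefore $\|\theta^{-1}\|^{-1}c^N\le c'^N\le\|\theta\|c^N$ for every $N$, and $c=c'$.
\end{proof}

Let $\C(\OO)$ be the real Banach algebra of central sequences in $C(X,\mathbb R)$, modulo those which tend to zero along $\omega$. A bounded sequence of functions $f_k$ is central exactly when $\lim_\omega\|f_k\circ\sigma_j-f_k\|=0$ for all $j$. This algebra is a central sequence version of the $C^*$-core of \cite{CGT}.

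\begin{proposition}\label{core}
If $p\neq2$, an isomorphism $\theta:\OO\to\OO'$ induces an isometric isomorphism $\C(\OO)\to\C(\OO')$.
\end{proposition}
\begin{proof}
We use two known facts. An ultrapower of $\ell^p$ is an $L^p$-space as a Banach lattice \cite{He}. For $p\ne2$, an operator $z$ on an $L^p$-space with $\|e^{i\lambda z}\|=1$ for all real $\lambda$ is multiplication by a real function (see \cite[Section 2]{CGT}).

Let $(f_k)\in\C(\OO)$ and $z_k=\theta(f_k)$. By Lemma \ref{isometric}, $\lim_\omega\|e^{i\lambda z_k}\|=1$ for all real $\lambda$. So $(z_k)$ acts on the ultrapower as a multiplication operator, and it commutes with every band projection. Hence $\lim_\omega\sup_u\|z_k-uz_ku\|=0$, where $u$ ranges over the diagonal operators with entries $\pm1$. Averaging over $u$ shows that $\lim_\omega\|z_k-g_k\|=0$, where the continuous function $g_k$ is the diagonal part of $z_k$. Since $\lim_\omega\|e^{\pm ig_k}\|=1$, the imaginary part of $g_k$ tends to zero. Thus $\theta$ maps $\C(\OO)$ isometrically into $\C(\OO')$. The same applies to $\theta^{-1}$.
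\end{proof}

We now show that $\C(\OO)$ has real rank $n$ in the sense of \cite{BP}. This is suggested by the relation between asymptotic dimension and the Higson corona \cite{DKU}. We need Krieger's marker lemma \cite[Lemma 10.1.8]{LM}. It says that for a finite alphabet and $L\geq2$ there is a translation invariant rule, of finite radius, for marking positions of two-sided sequences $y$, with two properties. Distinct marks are at distance at least $L$. If $(i-L,i+L)$ contains no mark, then $y$ has a period smaller than $L$ on $[i-L,i+L]$.

\begin{lemma}\label{marker}
For $d,L\geq2$ there is $R\geq L$ with the following property. Let $M\geq1$ and let $c(x)$ denote the first $M$ letters of $x\in X_d$. Then there is a locally constant $\lambda:X_d\to\{1,\dots,d\}^M$ such that for every $x$,
\begin{enumerate}
\item $\lambda(x)=c(\sigma^ix)$ for some $0\le i\le R$,
\item $\lambda(x),\lambda(\sigma x),\dots,\lambda(\sigma^{L-1}x)$ take at most two values.
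\end{enumerate}
\end{lemma}
\begin{proof}
Join $x$ to $\sigma^jx$ whenever $1\le j<L$ and $c(x)\neq c(\sigma^jx)$. The degrees of this graph are bounded in terms of $d$ and $L$. Go through the fibres of $c$ in order, and give each point the least colour not used by its neighbours in earlier fibres. This defines a locally constant colouring $c'$, with a bound on the number of colours which does not depend on $M$. For $j<L$, the equality $c'(x)=c'(\sigma^jx)$ implies $c(x)=c(\sigma^jx)$.

Extend $x$ to a two-sided sequence. Let $c_i$ and $y_i$ be the values of $c$ and $c'$ on its tail from position $i$, so that $c_i=c(\sigma^ix)$ for $i\geq0$. Apply the marker lemma to $y$. The marks cut $\mathbb Z$ into intervals $[a,b)$, possibly infinite, each of length at least $L$. We give each interval a label. If $b-a<2L$, the label is $c_a$. Otherwise, for $a+L\le i\le b-L$, the sequence $(c_j)$ has a period smaller than $L$ on $[i-L,i+L]$. Hence the set $\{c_i,\dots,c_{i+L-1}\}$ is the same for all these $i$, and we take its lexicographically least element as the label.

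There is $R_0\geq L$, depending only on $d$ and $L$, such that the label at position $i$ is determined by the pairs $(c_j,y_j)$ with $|j-i|\le R_0$, and is one of these $c_j$. Let $\lambda(x)$ be the label at position $R_0$. It does not depend on the extension of $x$, and (1) holds with $R=2R_0$. Property (2) holds because $L$ consecutive positions meet at most two intervals.
\end{proof}

Call $(g^1,\dots,g^m)\in\C(\OO)^m$ \emph{unimodular} if $\sum_j(g^j)^2$ is invertible. For the corresponding maps $g_k:X\to\mathbb R^m$ this means $\lim_\omega\min_X|g_k|>0$.

\begin{proposition}\label{dimension}
The unimodular tuples are dense in $\C(\OO)^{n+1}$. They are not dense in $\C(\OO)^m$ for $1\le m\le n$.
\end{proposition}
\begin{proof}
Let $f_k:X\to\mathbb R^{n+1}$ represent a tuple, and let $\epsilon>0$. We may assume that $f_k$ depends only on the first $M_k$ letters of each coordinate. Put $\eta_k=\max_j\|f_k\circ\sigma_j-f_k\|$. Let $R(L)$ be the largest of the constants of Lemma \ref{marker} for $d_1,\dots,d_n$. Choose $L_k\to\infty$ along $\omega$, so slowly that $R(L_k)\eta_k\to0$. Let $\lambda_1,\dots,\lambda_n$ be the maps which the lemma gives for $L_k$ and $M_k$. Fix one finite $\epsilon$-net $\Gamma$ for the ranges of all the $f_k$, and round $f_k$ to a $\Gamma$-valued function $f'_k$ of the same letters. Define
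$$
g_k(x)=L_k^{-n}\sum_{0\le i_1,\dots,i_n<L_k}f'_k\big(\lambda_1(\sigma^{i_1}x_1),\dots,\lambda_n(\sigma^{i_n}x_n)\big).
$$
Then $\|g_k\circ\sigma_j-g_k\|\le2\|f'_k\|/L_k$, so $(g_k)$ is central. By Lemma \ref{marker}(1),
$$
\|g_k-f_k\|\le\epsilon+2nR(L_k)\eta_k.
$$
By Lemma \ref{marker}(2), each value of $g_k$ lies in the range of a multi-affine map $[0,1]^n\to\mathbb R^{n+1}$ whose vertex values are in $\Gamma$. The union of these finitely many ranges is a compact null set which does not depend on $k$. Pick $\zeta$ outside it with $|\zeta|<\epsilon$. Then $(g_k-\zeta)$ is unimodular and within $2\epsilon$ of $(f_k)$.

Now let $m\le n$. For $j\le m$, let $f^j_k(x)+1/2$ be the frequency of the letter $2$ among the first $k$ letters of $x_j$. These sequences are central. For $i\in\{0,\dots,k\}^m$ let $x(i)\in X$ have coordinates $1^{k-i_j}222\cdots$ for $j\le m$, the other coordinates being fixed. Then $f_k^j(x(i))=i_j/k-1/2$, and increasing $i_j$ by one amounts to applying $\sigma_j$.

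Suppose $(g_k)\in\C(\OO)^m$ is within $1/4$ of $(f_k)$. Extend $i\mapsto g_k(x(i))$ to $[0,k]^m$, multi-affinely on each unit cube. For $\omega$-almost all $k$, its $j$-th coordinate is negative on the face $i_j=0$ and positive on the face $i_j=k$. By the Poincar\'e--Miranda theorem it has a zero. Hence $\min_X|g_k|\le m\max_j\|g_k\circ\sigma_j-g_k\|$, which tends to zero along $\omega$. So $(g_k)$ is not unimodular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-O}(2)]
By Proposition \ref{core} the Banach algebra $\OO$ determines $\C(\OO)$, and by Proposition \ref{dimension} the algebra $\C(\OO)$ determines $n$.
\end{proof}

\end{document}
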